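\documentclass[a4paper]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fpl}{(-\Delta_p)^s}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textit{#2}\ }
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\essosc}{ess\,osc}
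\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty\def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother

\begin{document}

\begin{frontmatter}
\title{The sharp H\"older exponent for nonlocal parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how the H\"older exponent of locally bounded weak solutions to
\[
\partial_t u+\mathrm{P.V.}\int_{\RR^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy=0
\]
depends on the ellipticity ratio $\Lambda$ of a symmetric measurable kernel $K\asymp|x-y|^{-N-sp}$. For all $N\ge1$, $p\in(1,\infty)$ and $s\in(0,1)$, the best exponent is comparable to $\Lambda^{-1/(p-1)}$. The lower bound sharpens the theorems of Adimurthi, Prasad and Tewary and of Liao, and holds for tails that are $L^q$ in time for any $q>1$. The upper bound comes from explicit solutions. For linear elliptic equations, the result removes the loss in Mosconi's bound $\Lambda^{-1-\delta}$.
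\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

This article concerns the best H\"older exponent of weak solutions to
\begin{equation}\label{maineq}
\partial_t u+\mathrm{P.V.}\int_{\RR^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy=0,
\end{equation}
where $p\in(1,\infty)$, $s\in(0,1)$, and $K$ is symmetric, measurable and comparable to $|x-y|^{-N-sp}$. Adimurthi, Prasad and Tewary \cite{APT} and Liao \cite{Liao1} proved that locally bounded solutions are H\"older continuous with some exponent depending on the data. Let $\Lambda$ be the ratio between the upper and lower bounds of the kernel, and let $\beta_*(\Lambda)$ be the best exponent valid for all kernels with that ratio. We prove that
\begin{equation}\label{headline}
c\,\Lambda^{-\frac1{p-1}}\le\beta_*(\Lambda)\le C\,\Lambda^{-\frac1{p-1}}\qquad\text{for all }\Lambda\ge1,
\end{equation}
where $c$ and $C$ depend only on $N,s,p$. There is no restriction on $N$, $s$ or $p$. The precise statements are Theorems \ref{thm:holder} and \ref{thm:sharp}. The proofs rest on three ingredients.
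\begin{itemize}
\item A time-dependent barrier that collects positivity from about $\Lambda^{1/(p-1)}$ dyadic scales at once. Barriers whose height is driven by long jumps go back to Silvestre \cite{Sil}, and Prasad \cite{Pra} has recently used such barriers for \eqref{maineq}. In our energy estimate the long jumps appear as the ``good term'' of \cite{CCV,Coz,APT}.
\item An exponential test function, in the spirit of Davies' method for heat kernels \cite{Dav}. Since the kernel is only measurable, our barrier need not be a subsolution. The test function shows instead that the solution falls well below the barrier only on an exponentially small set. That smallness absorbs the powers of $\Lambda$ lost in De Giorgi's iteration.
\item For the upper bound, a construction in which the solution is prescribed and the kernel is recovered from a transport of mass. The solution is a sum of bumps, and each new bump is lifted by a succession of older ones.
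\end{itemize}
The degenerate and singular ranges are covered by one argument.

\subsection{Earlier work on H\"older continuity}

For $p=2$, H\"older estimates with measurable kernels are due to Caffarelli, Chan and Vasseur \cite{CCV} and to Felsinger and Kassmann \cite{FK}. The elliptic theory for general $p$ was developed by Di Castro, Kuusi and Palatucci \cite{DKP} and by Cozzi \cite{Coz}. The parabolic theorems of \cite{APT,Liao1} use the intrinsic scaling of DiBenedetto \cite{DiB} and assume that the nonlocal tail is bounded in time.

Later work relaxed this assumption; see Byun and Kim \cite{BK}, Liao \cite{Liao2}, and Kumagai, Wang and Zhang \cite{KWZ}. A tail in $L^q$ with $q>1$ gives H\"older continuity \cite{Liao2}, while $q=1$ does not, even for $p=2$ \cite{KW}. An intrinsic Harnack inequality for $p>2$ is proved in \cite{Pra}. For the model kernel $|x-y|^{-N-sp}$ there is a higher regularity theory, which now reaches H\"older continuity of the gradient in a range of exponents \cite{BLS,JSU,GJS}.

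\subsection{On the dependence on the ellipticity ratio}

For linear second order elliptic equations in divergence form, the best exponent is $\Lambda^{-1/2}$ in the plane \cite{PS}. In higher dimensions the Harnack inequality of Bombieri and Giusti \cite{BG} gives $\exp(-C\sqrt\Lambda)$. A conjecture often attributed to De Giorgi predicted algebraic dependence on $\Lambda$. Guerra \cite{Gue} has disproved it, showing that the exponential rate is sharp for $N\ge3$.

The work closest to ours is that of Mosconi \cite{Mos}. For linear nonlocal elliptic equations he obtained the lower bound $c_\delta\Lambda^{-1-\delta}$ for every $\delta>0$. The corresponding question for \eqref{maineq} is alluded to in \cite{APT}, where it is observed that the nonlocal shrinking lemma involves no exponential loss. We know of no earlier power rate for \eqref{maineq}. Linear nonlocal examples with limited regularity, modelled on that of Meyers, are given in \cite{BDKL}.

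By \eqref{headline}, the algebraic dependence that fails for local equations holds for nonlocal parabolic ones, and the exact power is $-1/(p-1)$. For $p=2$, restricting to stationary solutions gives Mosconi's bound with $\delta=0$, and this is optimal when $2s<N$.

\begin{remark}
As in \cite{APT,Liao1}, solutions are assumed to be locally bounded; see \cite{BK} and the references in \cite{Pra} for conditions under which this is automatic. The constants in \eqref{headline} are not claimed to be optimal, and they are not uniform as $s\to1$.
\end{remark}

\section{Notations and Auxiliary Results}

\subsection{Notations}
\begin{description}
\item[N1:] $\Omega\subset\RR^N$ is open, $N\ge1$, and $I=(T_1,T_2]$ with $-\infty\le T_1<T_2<\infty$.
\item[N2:] $J_p(a)=|a|^{p-2}a$, $a_+=\max\{a,0\}$ and $p'=p/(p-1)$.
\item[N3:] For $z_0=(x_0,t_0)$ and $\omega>0$, we write $Q_r(z_0;\omega)=B_r(x_0)\times(t_0-\omega^{2-p}r^{sp},t_0]$. We abbreviate $B_r=B_r(0)$ and $Q_r=B_r\times(-r^{sp},0]$.
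\item[N4:] The letters $c,C$ denote positive constants that depend only on $N,s,p$, unless stated otherwise. \emph{They never depend on $\Lambda$.}
\end{description}

\subsection{Structure of the equation}
Let $\Lambda\ge1$ and $\kappa:=1/\Lambda$. We assume that $K$ is measurable and that, almost everywhere,
\begin{equation}\label{kernel}
\frac{\kappa}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac1{|x-y|^{N+sp}}.
\end{equation}
Any two-sided bound with ratio $\Lambda$ reduces to \eqref{kernel} by a linear change of the time variable, which does not affect H\"older exponents. (The constant called $\Lambda$ in \cite{APT} is the square root of ours.) For $E\subset\RR^N$ put
\[
\EE^E_t(v,\varphi)=\frac12\iint_{E\times E}K(x,y,t)\,J_p(v(x)-v(y))\,(\varphi(x)-\varphi(y))\,dx\,dy,\qquad \EE_t=\EE_t^{\RR^N}.
\]
We write $\fpl$ for the operator in \eqref{maineq} with $K=|x-y|^{-N-sp}$.

\subsection{Function spaces and weak solutions}
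We use the usual fractional Sobolev spaces $W^{s,p}$. For $q\in[1,\infty]$, we say that $u$ has an \emph{$L^q$ tail} if
\[
t\longmapsto\int_{\RR^N}\frac{|u(y,t)|^{p-1}}{(1+|y|)^{N+sp}}\,dy\qquad\text{belongs to }L^q_\loc(I).
\]
With $\theta=\omega^{2-p}R^{sp}$, and the usual modification for $q=\infty$, we set
\[
\Tail_q(u;z_0,R,\omega)=\bigg[\frac1\theta\int_{t_0-\theta}^{t_0}\bigg(R^{sp}\int_{\RR^N\setminus B_R(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{N+sp}}\,dy\bigg)^qdt\bigg]^{\frac1{q(p-1)}}.
\]

\begin{definition}
A function $u\in C(I;L^2_\loc(\Omega))\cap L^p_\loc(I;W^{s,p}_\loc(\Omega))$ with an $L^1$ tail is a \emph{weak solution} of \eqref{maineq} in $\Omega\times I$ if
\[
\int_\Omega u\varphi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_\Omega u\,\partial_t\varphi\,dx\,dt+\int_{t_1}^{t_2}\EE_t(u,\varphi)\,dt=0
\]
for all $[t_1,t_2]\subset I$ and all bounded $\varphi\in W^{1,2}(t_1,t_2;L^2(\RR^N))\cap L^p(t_1,t_2;W^{s,p}(\RR^N))$ that vanish for $x$ outside a compact subset of $\Omega$.
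\end{definition}

If $u$ is a weak solution, $m\in\RR$ and $R,\omega>0$, then
\begin{equation}\label{scaling}
\tilde u(x,t)=\omega^{-1}\big(u(x_0+Rx,\ t_0+\omega^{2-p}R^{sp}t)-m\big)
\end{equation}
is a weak solution for a kernel that again satisfies \eqref{kernel}.

\subsection{An auxiliary result}
\begin{lemma}[{\cite[Chapter I, Lemma 4.1]{DiB}}]\label{lem:geo}
Let $Y_i\ge0$ satisfy $Y_{i+1}\le Ab^iY_i^{1+\sigma}$, where $A,b>1$ and $\sigma>0$. If $Y_0\le A^{-1/\sigma}b^{-1/\sigma^2}$, then $Y_i\to0$.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{thm:holder}
Let $N\ge1$, $p\in(1,\infty)$, $s\in(0,1)$ and $q\in(1,\infty]$. There are $c,C>0$, depending only on $N,s,p,q$, such that the following holds for every $\Lambda\ge1$ with
\[
\beta=c\,\Lambda^{-\frac1{p-1}}.
\]
Let $u$ be a locally bounded weak solution of \eqref{maineq}, \eqref{kernel} in $\Omega\times I$. Suppose that the closure of $Q_R(z_0;\omega)$ lies in $\Omega\times I$ and that
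\begin{equation}\label{omega}
\|u\|_{L^\infty(Q_R(z_0;\omega))}\le\omega,\qquad\Tail_q(u;z_0,R,\omega)\le\omega .
\end{equation}
Then, after modification on a null set,
\begin{equation}\label{holder}
|u(x_1,t_1)-u(x_2,t_2)|\le C\omega\bigg(\frac{|x_1-x_2|+\omega^{\frac{p-2}{sp}}|t_1-t_2|^{\frac1{sp}}}{R}\bigg)^\beta
\end{equation}
for all $(x_1,t_1),(x_2,t_2)\in Q_{R/2}(z_0;\omega)$. In particular, every locally bounded weak solution with an $L^q$ tail is locally H\"older continuous, with exponent $\beta$ in space and $\beta/(sp)$ in time.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $N\ge1$, $p\in(1,\infty)$ and $s\in(0,1)$. There are $\Lambda_0$ and $C$, depending only on $N,s,p$, with the following property. For every $\Lambda\ge\Lambda_0$ there exist a number
\[
0<\alpha\le C\Lambda^{-\frac1{p-1}},
\]
a kernel $K$ satisfying \eqref{kernel}, and a locally bounded weak solution $u$ in $\RR^N\times(-\infty,0]$ with an $L^\infty$ tail, such that $u(\cdot,0)\notin C^{0,\beta}(B_r)$ for all $\beta>\alpha$ and $r>0$. If $sp<N$, then $K$ and $u$ can be chosen independent of time.
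\end{theorem}

Define $\beta_*(\Lambda)$ as the supremum of those $\beta\in(0,1]$ for which every locally bounded weak solution of \eqref{maineq}, \eqref{kernel} with an $L^\infty$ tail satisfies $u(\cdot,t)\in C^{0,\beta}_\loc(\Omega)$ for all $t\in I$. The two theorems give the following.

\begin{corollary}
The bounds \eqref{headline} hold for all $N\ge1$, $p\in(1,\infty)$ and $s\in(0,1)$. If $sp<N$, they also hold for the best exponent of the corresponding elliptic equation.
\end{corollary}

\begin{remark}
If $sp>N$, stationary solutions belong to $C^{0,s-N/p}_\loc$ by the Morrey embedding, whatever the value of $\Lambda$. So in this range Theorem \ref{thm:sharp} describes a purely parabolic effect. We make no claim of sharpness for the elliptic equation when $sp=N$.
\end{remark}

\section{Preliminary Results}

Throughout this section $T\in(0,1]$ is fixed.

\subsection{Tail estimates}
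We absorb the tail into an additive function of time. Time-dependent truncation levels serve the same purpose in \cite{KW,Liao2}.

\begin{definition}
The class $\mathcal S_T$ consists of the bounded nonnegative functions $v\in C([-T,0];L^2(B_1))\cap L^p(-T,0;W^{s,p}(B_1))$ such that
\begin{equation}\label{super}
\int_{B_1}\big(v(x,t_2)-v(x,t_1)\big)\varphi(x)\,dx+\int_{t_1}^{t_2}\EE_t^{B_1}(v(\cdot,t),\varphi)\,dt\ge0
\end{equation}
for all $-T\le t_1<t_2\le0$ and all bounded nonnegative $\varphi\in W^{s,p}(B_1)$ that vanish outside $B_{1/2}$.
\end{definition}

\begin{lemma}\label{lem:tail}
Let $u$ be a weak solution in a set $\Omega\times I\supset\overline{B}_1\times[-T,0]$, with $0\le u\le1$ in $B_1\times[-T,0]$. Put
\begin{equation}\label{defH}
H(t)=2^{N+sp}\int_{-T}^t\int_{\RR^N\setminus B_1}\frac{(1+|u(y,\tau)|)^{p-1}}{|y|^{N+sp}}\,dy\,d\tau .
\end{equation}
Then $v^+=u+H$ and $v^-=1-u+H$ belong to $\mathcal S_T$.
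\end{lemma}

\begin{proof}
Extend $\varphi$ by zero. Since $|x-y|\ge|y|/2$ for $x\in B_{1/2}$ and $y\notin B_1$,
\[
\big|\EE_t(u,\varphi)-\EE_t^{B_1}(u,\varphi)\big|=\bigg|\int_{B_{1/2}}\varphi(x)\int_{\RR^N\setminus B_1}K\,J_p(u(x,t)-u(y,t))\,dy\,dx\bigg|\le H'(t)\int_{B_1}\varphi\,dx .
\]
Also $\EE^{B_1}_t(v^\pm,\varphi)=\pm\EE_t^{B_1}(u,\varphi)$. So \eqref{super} follows from the weak formulation with the time-independent test function $\varphi$.
\end{proof}

\subsection{Energy estimates}
The next inequality is the only energy estimate that we need. Its term $D$ uses only the upper bound in \eqref{kernel}, and its term $S$ uses only the lower bound.

\begin{lemma}\label{lem:energy}
Let $v\in\mathcal S_T$ and $[t_1,t_2]\subset[-T,0]$. Let $\psi\ge0$ be Lipschitz on $\RR^N\times[t_1,t_2]$ and vanish for $|x|\ge1/2$, and put $w=\psi-v$. Let $F:\RR\to\RR$ be convex with $F=0$ on $(-\infty,0]$. Denote its left derivative by $F'$, and let $G(a)=\int_0^aF$. Then
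\begin{equation}\label{energy}
\int_{B_1}G(w)\,dx\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_{B_1}\Big[F(w)\,(\partial_t\psi-S)+F'(w)\,D\Big]\,dx\,dt,
\end{equation}
where
\[
D(x,t)=\int_{\RR^N}\frac{(\psi(x,t)-\psi(y,t))_+^p}{|x-y|^{N+sp}}\,dy,\qquad
S(x,t)=\kappa\int_{B_1\cap\{w(\cdot,t)\le0\}}\frac{(v(y,t)-v(x,t))_+^{p-1}}{|x-y|^{N+sp}}\,dy .
\]
\end{lemma}

\begin{proof}
The function $F$ is nonnegative, nondecreasing and locally Lipschitz. Hence $\varphi=F(w)$ is bounded and belongs to $L^p(t_1,t_2;W^{s,p}(B_1))$. It vanishes outside $B_{1/2}$, because $v\ge0$.

Let $h>0$. By convexity of $G$,
\[
G(w(t+h))-G(w(t))\le\varphi(t+h)\,\big(w(t+h)-w(t)\big).
\]
We use \eqref{super} on $[t,t+h]$ with the test function $\varphi(\cdot,t+h)$. For almost every $t$ this gives
\[
\int_{B_1}G(w)\,dx\Big|_t^{t+h}\le\int_{B_1}\varphi(t+h)\big(\psi(t+h)-\psi(t)\big)dx+\int_t^{t+h}\EE_\tau^{B_1}\big(v(\tau),\varphi(t+h)\big)\,d\tau .
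\]
Divide by $h$, integrate over $t\in(t_1,t_2-h)$, and let $h\to0$. The left side converges because $v\in C([-T,0];L^2(B_1))$. In the last term, the Steklov averages of $K\,J_p(v(x)-v(y))|x-y|^{(N+sp)/p}$ converge in $L^{p'}$, and the time translates of $(\varphi(x)-\varphi(y))|x-y|^{-(N+sp)/p}$ converge in $L^p$. We obtain
\begin{equation}\label{chain}
\int_{B_1}G(w)\,dx\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\bigg(\int_{B_1}\varphi\,\partial_t\psi\,dx+\EE_t^{B_1}(v,\varphi)\bigg)dt .
\end{equation}

Fix $t$ and drop it from the notation. By symmetry,
\[
\EE^{B_1}(v,\varphi)=\iint_{\{\varphi(x)>\varphi(y)\}}K\,J_p(v(x)-v(y))\,(\varphi(x)-\varphi(y))\,dx\,dy .
\]
On the set of integration, $w(x)>w(y)$. We distinguish two cases.
\begin{itemize}
\item Suppose $v(x)>v(y)$. The positive numbers $v(x)-v(y)$ and $w(x)-w(y)$ have sum $\psi(x)-\psi(y)$, so each is at most $\psi(x)-\psi(y)$. By convexity, $\varphi(x)-\varphi(y)\le F'(w(x))(w(x)-w(y))$. So the integrand is at most $F'(w(x))(\psi(x)-\psi(y))_+^p|x-y|^{-N-sp}$.
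\item Suppose $v(x)\le v(y)$. The integrand is nonpositive. We keep only the pairs with $w(y)\le0$, for which $\varphi(y)=0$. They contribute at most $-\int_{B_1}F(w)S\,dx$.
\end{itemize}
Inserting these bounds in \eqref{chain} proves \eqref{energy}.
\end{proof}

\subsection{De Giorgi iteration lemma}
We need a De Giorgi lemma whose threshold is a power of $\kappa$. In place of the Sobolev inequality we use the elementary estimate behind \cite[Lemma 6.1]{DPV}.

\begin{lemma}\label{lem:DG}
Let $k=2^{-7}$. There is $\nu_0=\nu_0(N,s,p)>0$ with the following property. Suppose that $v\in\mathcal S_T$, $0<r\le1/2$, $r^{sp}\le T$ and
\[
|\{v(\cdot,t)<k\}\cap B_r|\le\nu_0\,\kappa^{\frac N{sp}}r^N\qquad\text{for all }t\in[-r^{sp},0].
\]
Then $v\ge k/2$ almost everywhere in $B_{r/2}\times[-r^{sp}/2,0]$.
\end{lemma}

\begin{proof}
For $i\ge0$, put $\theta_i=(1+2^{-i})/2$, $k_i=\theta_ik$, $r_i=\theta_ir$, $t_i=-\theta_ir^{sp}$ and
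\[
Y_i=r^{-N}\sup_{t_i\le t\le0}|\{v(\cdot,t)<k_i\}\cap B_{r_i}| .
\]
Then $Y_i\le Y_0\le\nu_0\kappa^{N/(sp)}$. We may assume that every $Y_i$ is positive. Fix $i$ and let $\tilde k=(k_i+k_{i+1})/2$. Choose a Lipschitz function $\psi$ with $0\le\psi\le\tilde k$ such that
\begin{itemize}
\item $\psi=\tilde k$ on $B_{r_{i+1}}\times[t_{i+1},0]$, and $\psi=0$ for $|x|\ge r_i$ and for $t=t_i$;
\item $|\nabla\psi|\le C2^i/r$ and $|\partial_t\psi|\le C2^ir^{-sp}$.
\end{itemize}
Then $D+|\partial_t\psi|\le C2^{ip}r^{-sp}$. For $t\in[t_i,0]$, the set $\{w(\cdot,t)>0\}$ has measure at most $r^NY_i$.

Define $d$ by $|B_{d/2}|=2r^NY_i$. If $\nu_0$ is small, then $d\le r/2$. For $x\in B_{r_i}$, the set $B_{r_i}\cap B_d(x)$ then contains a ball of radius $d/2$. It therefore contains a set of measure at least $r^NY_i$ on which $v(\cdot,t)\ge k_i$, and hence $w\le0$. It follows that
\[
S\ge\kappa\,(k_i-\tilde k)^{p-1}\,r^NY_i\,d^{-N-sp}\ge c\,\kappa\,2^{-ip}r^{-sp}\,Y_i^{-\frac{sp}N}\qquad\text{on }\{w>0\}.
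\]
Apply Lemma \ref{lem:energy} with $F(a)=a_+$, and note that $w_+^2\le w_+\le1$. The continuous function $y(t)=\int_{B_1}w_+^2\,dx$ satisfies $y(t_i)=0$ and
\[
y(t'')-y(t')\le r^{-sp}\int_{t'}^{t''}\Big(C2^{ip}r^NY_i-c\,\kappa\,2^{-ip}\,Y_i^{-\frac{sp}N}\,y(t)\Big)dt\qquad\text{for }t_i\le t'<t''\le0 .
\]
So $y$ cannot rise above the value at which the integrand vanishes, that is,
\[
y\le C\kappa^{-1}4^{ip}\,r^N\,Y_i^{1+\frac{sp}N}.
\]
For $t\ge t_{i+1}$ we also have $y(t)\ge c\,4^{-i}|\{v(\cdot,t)<k_{i+1}\}\cap B_{r_{i+1}}|$. Thus
\[
Y_{i+1}\le C\kappa^{-1}4^{(p+1)i}\,Y_i^{1+\frac{sp}N},
\]
and Lemma \ref{lem:geo} gives $Y_i\to0$ if $\nu_0$ is small.
\end{proof}

\section{Expansion of positivity across many scales}

Let $\zeta(x)=\min\{1,(2-2|x|)_+\}$. For $j\ge1$, set
\[
r_j=2^{-j},\qquad \phi_j(x)=\zeta(x/r_j)^{p'},\qquad\mathcal A_j=B_{2r_j}\setminus B_{r_j}.
\]
Then $\phi_j=1$ in $B_{r_j/2}$ and $\phi_j=0$ outside $B_{r_j}$. The annuli $\mathcal A_j$ are disjoint subsets of $B_1$.

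Our barrier will be a combination of the $\phi_j$. We first show that its term $D$ is controlled by the sum of the contributions of the separate scales, with a constant that does not depend on the number of scales.

\begin{lemma}\label{lem:cutoff}
There is $C_1=C_1(N,s,p)\ge1$ such that for all $n$ and all $z_1,\dots,z_n\in[0,1]$, the function $\Psi=\sum_{j=1}^nz_j\phi_j$ satisfies
\[
\int_{\RR^N}\frac{(\Psi(x)-\Psi(y))_+^p}{|x-y|^{N+sp}}\,dy\le C_1\sum_{j=1}^nz_j\,r_j^{-sp}\,\phi_j(x).
\]
\end{lemma}

\begin{proof}
Write $d=|x-y|$. By convexity of $a\mapsto a^{p'}$ and the identity $(p'-1)p=p'$,
\[
(\phi_j(x)-\phi_j(y))_+\le2p'\,\phi_j(x)^{1/p}\min\{1,d/r_j\}.
\]
Let $\sigma=\min\{s,1-s\}$ and $\varpi_j=\min\{d/r_j,\,r_j/d\}^\sigma$. Then $\sum_j\varpi_j\le C$ for every $d>0$. H\"older's inequality with the weights $\varpi_j$, together with $z_j^p\le z_j$, gives
\[
(\Psi(x)-\Psi(y))_+^p\le C\sum_{j=1}^nz_j\,\phi_j(x)\,\varpi_j^{1-p}\min\{1,d/r_j\}^p .
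\]
Since $\sigma(p-1)<\min\{sp,\,p-sp\}$, the integral of $\varpi_j^{1-p}\min\{1,d/r_j\}^pd^{-N-sp}$ with respect to $y$ equals a finite constant times $r_j^{-sp}$.
\end{proof}

\begin{proposition}\label{prop:osc}
Let $\eta=2^{-9}$ and $T\in(0,1]$. There is $C_T$, depending only on $N,s,p,T$, with the following property. Let $u$ be as in Lemma \ref{lem:tail}, and suppose that $H(0)\le\eta$. Put
\[
\rho=\exp\Big(-C_T\Lambda^{\frac1{p-1}}\Big).
\]
Then $Q_\rho\subset B_{1/8}\times(-T,0]$, and either $u\ge\eta$ a.e.\ in $Q_\rho$ or $u\le1-\eta$ a.e.\ in $Q_\rho$.
\end{proposition}

\begin{proof}
Let $v^\pm\in\mathcal S_T$ be given by Lemma \ref{lem:tail}. Fix the constants
\[
c_1=\min\Big\{1,\ \tfrac12\,4^{1-p}\,3^{-N-sp}|B_2\setminus B_1|\Big\},\qquad M=128\,(1+sp+2N)\log2 .
\]
Let $n$ be the smallest integer such that
\begin{equation}\label{choicen}
n\ge n_0\qquad\text{and}\qquad C_1M\,n^{1-p}\le c_1\kappa .
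\end{equation}
Here $n_0=n_0(N,s,p,T)$ is large enough for the finitely many requirements below. Then
\begin{equation}\label{nkappa}
\kappa\ge n^{1-p}\qquad\text{and}\qquad n\le n_0+C\Lambda^{\frac1{p-1}} .
\end{equation}

\step{1}{The two barriers.}
For $1\le j\le n$, let $\chi_j^+(t)=1$ if $|\{u(\cdot,t)\ge\frac12\}\cap\mathcal A_j|\ge\frac12|\mathcal A_j|$, and let $\chi_j^+(t)=0$ otherwise. Put $\chi_j^-=1-\chi_j^+$. Whenever $\chi_j^\pm(t)=1$, we have $v^\pm(\cdot,t)\ge\frac12$ on at least half of $\mathcal A_j$.

Define Lipschitz functions $z_j^\pm:[-T,0]\to[0,1]$ by
\begin{equation}\label{ode}
\frac{d}{dt}z_j^\pm=4n\,c_1\kappa\,r_j^{-sp}\,(\chi_j^\pm-z_j^\pm),\qquad z_j^\pm(-T)=0,
\end{equation}
and set
\[
\psi^\pm(x,t)=\frac1{4n}\sum_{j=1}^nz_j^\pm(t)\,\phi_j(x).
\]
Then $0\le\psi^\pm\le\frac14$.

\step{2}{An exponential estimate.}
Fix a sign and omit it. Let $w=\psi-v$, and suppose that $w(x,t)>0$. Then $v(x,t)<\frac14$. If $v(y,t)\ge\frac12$, then $w(y,t)\le0$ and $v(y,t)-v(x,t)\ge\frac14$. Moreover $|x-y|\le3r_j$ for $x\in B_{r_j}$ and $y\in\mathcal A_j$. Summing over the annuli, we find
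\[
S\ge c_1\kappa\sum_{j}\chi_j\,r_j^{-sp}\phi_j\qquad\text{on }\{w>0\}.
\]
Put $\gamma=Mn$. By Lemma \ref{lem:cutoff} and \eqref{choicen},
\begin{equation}\label{gammaD}
\gamma D\le C_1M\,n^{1-p}\sum_jz_j\,r_j^{-sp}\phi_j\le c_1\kappa\sum_jz_j\,r_j^{-sp}\phi_j .
\end{equation}
By \eqref{ode}, $\partial_t\psi=c_1\kappa\sum_j(\chi_j-z_j)r_j^{-sp}\phi_j$. These three relations give
\[
\partial_t\psi-S+\gamma D\le0\qquad\text{on }\{w>0\}.
\]

Apply Lemma \ref{lem:energy} with $F(a)=(e^{\gamma a}-1)_+$. For $a>0$ we have $F'(a)=\gamma F(a)+\gamma$ and $G(a)=(e^{\gamma a}-1-\gamma a)/\gamma$. At time $-T$ we have $w\le0$. Using \eqref{gammaD} once more, we obtain, for every $t\in[-T,0]$,
\begin{equation}\label{expest}
\int_{B_1}G(w(x,t))\,dx\le\int_{-T}^0\int_{B_1}\gamma D\,dx\,d\tau\le Cn\,2^{nsp}.
\end{equation}

\step{3}{One of the barriers is large.}
Adding the two equations \eqref{ode} gives
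\[
z_j^+(0)+z_j^-(0)=1-\exp\big(-4nc_1\kappa\,r_j^{-sp}\,T\big).
\]
For $j\ge n/2$, \eqref{nkappa} shows that $4nc_1\kappa r_j^{-sp}T\ge4c_1n^{2-p}2^{nsp/2}T\ge1$, if $n_0$ is large. So $z_j^+(0)+z_j^-(0)\ge\frac12$ for at least $n/2$ indices $j$.

Let $r=4^{-n}$. All the $\phi_j$ equal $1$ on $B_r$. Hence, for one of the two signs, $\psi(\cdot,0)\ge\frac1{32}$ on $B_r$. We fix that sign. Since $|\partial_t\psi|\le C2^{nsp}$ and $r^{sp}=4^{-nsp}$, for large $n_0$ we have $r^{sp}\le T$ and
\[
\psi\ge\tfrac1{64}\qquad\text{on }B_r\times[-r^{sp},0].
\]

\step{4}{From measure to a pointwise bound.}
At the points of this cylinder where $v<\frac1{128}$, we have $w\ge\frac1{128}$. For large $n_0$ this gives $G(w)\ge e^{\gamma/128}/(2\gamma)$. By \eqref{expest} and the choice of $M$, for all $t\in[-r^{sp},0]$,
\[
|\{v(\cdot,t)<2^{-7}\}\cap B_r|\le Cn^2\,2^{nsp}\,e^{-Mn/128}=Cn^2\,2^{-n}\,r^N .
\]
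If $n_0$ is large, then \eqref{nkappa} gives
\[
Cn^22^{-n}\le\nu_0\,n^{-\frac{(p-1)N}{sp}}\le\nu_0\,\kappa^{\frac N{sp}}.
\]
Lemma \ref{lem:DG} now yields $v\ge2^{-8}$ a.e.\ in $B_{r/2}\times[-r^{sp}/2,0]$. Since $H\le2^{-9}$, we conclude that $u\ge\eta$ there if $v=v^+$, and that $u\le1-\eta$ there if $v=v^-$. By the second inequality in \eqref{nkappa}, this cylinder contains $Q_\rho$ once $C_T$ is large.
\end{proof}

\begin{remark}
The power $1/(p-1)$ comes from \eqref{gammaD}. A barrier of height $1/n$ per scale, tested with $\gamma\approx n$, costs $n^{1-p}$, while the long jumps supply $\kappa$. The choice $\gamma=Mn$ makes the exceptional set small even in comparison with the ball of radius $4^{-n}$.
\end{remark}

\section{H\"older regularity for parabolic fractional \texorpdfstring{$p$}{p}-Laplace equations}

In this section we prove Theorem \ref{thm:holder}. Constants may now depend on $q$ as well, and $q'\in[1,\infty)$ is the conjugate exponent of $q$.

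By \eqref{scaling} we may take $z_0=0$ and $R=\omega=1$. Let $r_0=\min\{\frac12,(1-2^{-sp})^{1/(sp)}\}$. For $z_1\in Q_{1/2}$, the cylinder $Q_{r_0}(z_1;1)$ lies in $Q_1$. After translating and dilating this cylinder to $Q_1$, we have a solution with
\begin{equation}\label{normalised}
|u|\le1\ \text{ in }Q_1,\qquad\bigg\|\int_{\RR^N\setminus B_1}\frac{|u(y,\cdot)|^{p-1}}{|y|^{N+sp}}\,dy\bigg\|_{L^q(-1,0)}\le C .
\end{equation}
Estimate \eqref{holder} therefore follows once we show that \eqref{normalised} implies
\begin{equation}\label{decay}
\essosc_{Q_r}u\le Cr^\beta\qquad\text{for }0<r\le1 .
\end{equation}

Define $\sigma_0$ by $\sigma_0^{sp}=\frac12(1-\eta)^{p+q'}$. Let $T\in(0,\frac12]$ be a constant to be chosen, let $\rho$ be given by Proposition \ref{prop:osc}, and put $\sigma=\sigma_0\rho$. For $i\ge0$, set
\[
\omega_i=2(1-\eta)^i,\qquad R_i=\sigma^i,\qquad\tau_i=T\omega_i^{2-p}R_i^{sp},\qquad\mathcal Q_i=B_{R_i}\times(-\tau_i,0].
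\]
The choice of $\sigma_0$ gives
\begin{equation}\label{taubounds}
2^{2-p}T\sigma^{2isp}\le\tau_i\le2T(1-\eta)^{q'i},
\end{equation}
and $Q_1\supset\mathcal Q_0\supset\mathcal Q_1\supset\cdots$.

\begin{claim}
If $T=T(N,s,p,q)$ is small enough, there are nested intervals $[m_i,m_i+\omega_i]$ such that $m_i\le u\le m_i+\omega_i$ a.e.\ in $\mathcal Q_i$.
\end{claim}

\begin{proof}
Take $m_0=-1$, and suppose that $m_0,\dots,m_i$ have been found. Let $\tilde u$ be given by \eqref{scaling} with $R=R_i$, $\omega=\omega_i$ and $m=m_i$. Then $0\le\tilde u\le1$ in $B_1\times[-T,0]$. The quantity \eqref{defH} for $\tilde u$ is
\[
H(0)=\frac{2^{N+sp}}{\omega_i}\int_{-\tau_i}^0\int_{\RR^N\setminus B_{R_i}}\frac{(\omega_i+|u-m_i|)^{p-1}}{|y|^{N+sp}}\,dy\,dt .
\]
For $1\le l\le i$ we have $\omega_i+|u-m_i|\le2\omega_{l-1}$ on $(B_{R_{l-1}}\setminus B_{R_l})\times(-\tau_i,0]$. Outside $B_1$ we have $\omega_i+|u-m_i|\le3+|u|$. By \eqref{normalised}, H\"older's inequality in time and \eqref{taubounds},
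\[
H(0)\le CT\sum_{l=1}^i\Big(\frac{\omega_{l-1}}{\omega_i}\Big)^{p-1}\sigma^{(i-l)sp}+C\,\frac{\tau_i^{1/q'}}{\omega_i}\le CT+CT^{1/q'} .
\]
The sum is bounded because $\sigma^{sp}(1-\eta)^{1-p}\le\frac12$. The constant $C$ does not depend on $i$, $T$ or $\Lambda$, so we can fix $T$ such that $H(0)\le\eta$.

In the rescaled variables, $\mathcal Q_{i+1}$ becomes $B_\sigma\times(-T(1-\eta)^{2-p}\sigma^{sp},0]$, which lies in $Q_\rho$. According to the alternative that holds in Proposition \ref{prop:osc}, we take $m_{i+1}=m_i+\eta\omega_i$ or $m_{i+1}=m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
By \eqref{taubounds}, $Q_r\subset\mathcal Q_i$ whenever $r\le c\,\sigma^{2i}$. Define $\beta\in(0,1)$ by $\sigma^{2\beta}=1-\eta$. The claim then gives \eqref{decay}, with $C$ independent of $\Lambda$. Moreover,
\[
\beta=\frac{-\log(1-\eta)}{2\big(\log(1/\sigma_0)+C_T\Lambda^{1/(p-1)}\big)}\ge c\,\Lambda^{-\frac1{p-1}} .
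\]
Since \eqref{decay} persists when $\beta$ is decreased, \eqref{holder} follows.

For the last assertion, let $u$ have an $L^q$ tail and let $z_0$ range over a compact subset of $\Omega\times I$. Let $L>0$ bound $|u|$ on a neighbourhood of that set. For fixed $\omega$ and small $R$,
\[
\Tail_q(u;z_0,R,\omega)^{p-1}\le CL^{p-1}+C'R^{sp/q'},
\]
where $C'$ is independent of $z_0$ and $R$. So \eqref{omega} holds when $\omega$ is a large multiple of $L$ and $R$ is small.
\end{proof}

\section{Sharpness of the exponent}

We now prove Theorem \ref{thm:sharp}. We prescribe an odd function $u$ and compute the defect
\[
g=\partial_tu+\kappa\fpl u .
\]
We then cancel the defect by adding to $\kappa|x-y|^{-N-sp}$ a kernel that carries mass from points where $g<0$ to points where $g>0$. This is possible provided that the mass always moves to points where $u$ is lower, and does not have to move too fast.

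\subsection{Sums of bumps}
Fix $\varrho\in(0,\frac18)$ such that $|B_{1/8}\setminus B_\varrho|\le\frac14|B_\varrho|$. Let $\ell=\max\{1,1/(p-1)\}$ and
\[
b(x)=c\int_{|x|}^\infty\big((\sigma-\varrho)(\tfrac18-\sigma)\big)_+^\ell\,d\sigma ,
\]
where $c$ is chosen so that $b=1$ on $B_\varrho$. Then $0\le b\le1$ and $b=0$ outside $B_{1/8}$. Also $\nabla b=|V|^{\ell-1}V$ for a bounded Lipschitz vector field $V$. Estimates like the next one appear in \cite{KKL}.

\begin{lemma}\label{lem:bump}
The integrals $\int_{|x-y|>\epsilon}J_p(b(x)-b(y))|x-y|^{-N-sp}dy$ converge for every $x$ as $\epsilon\to0$. Their absolute values are at most $C(1+|x|)^{-N-sp}$.
\end{lemma}

\begin{proof}
The statement is clear for $|x|\ge\frac14$. For the remaining $x$, by symmetrisation, it suffices to show that
\[
\Delta(z)=\big|J_p(b(x+z)-b(x))+J_p(b(x-z)-b(x))\big|
\]
satisfies $\int_{B_1}\Delta(z)|z|^{-N-sp}dz\le C$. If $p\ge2$, then $b\in C^{1,1}$ and $\Delta(z)\le C|z|^p$.

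Let $p<2$, so that $\ell(p-1)=1$. If $|z|\ge|V(x)|$, then $|b(x\pm z)-b(x)|\le C|z|^{\ell+1}$, and again $\Delta(z)\le C|z|^p$. If $|z|<|V(x)|$, then
\[
|b(x\pm z)-b(x)\mp\nabla b(x)\cdot z|\le C|V(x)|^{\ell-1}|z|^2 .
\]
For $p<2$ we have $|J_p(a+h)-J_p(a)|\le C|a|^{p-2}|h|$ for all $a\ne0$ and all $h$. Hence
\[
\Delta(z)\le C\,\bigg|\frac{V(x)}{|V(x)|}\cdot\frac z{|z|}\bigg|^{p-2}|z|^p .
\]
The angular factor is integrable on the sphere, because $p-2>-1$.
\end{proof}

Fix a unit vector $\mathbf e$. A \emph{family of bumps} is given by distinct pairs $(R_\nu,r_\nu)$ with $R_\nu\in4^{\ZZ}$ and $r_\nu=2^{-i}R_\nu$, where $i$ ranges over a finite set of nonnegative integers. We put $x_\nu=(R_\nu+r_\nu)\mathbf e$ and
\begin{gather*}
b_\nu(x)=b\Big(\frac{x-x_\nu}{r_\nu}\Big)-b\Big(\frac{x+x_\nu}{r_\nu}\Big),\qquad D_\nu=\operatorname{supp}b_\nu,\qquad Y_\nu=B_{\varrho r_\nu}(x_\nu),\\
W_\nu(x)=\Big(1+\frac{|x-x_\nu|}{r_\nu}\Big)^{-N-sp}+\Big(1+\frac{|x+x_\nu|}{r_\nu}\Big)^{-N-sp}.
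\end{gather*}
The balls $B_{r_\nu/4}(\pm x_\nu)$ are pairwise disjoint, and $R_\nu\le|x|\le3R_\nu$ on $D_\nu$. We have
\[
W_\nu\le2,\qquad W_\nu\ge c\ \text{ on }D_\nu,\qquad\int_{\RR^N} W_\nu\,dx\le Cr_\nu^N .
\]
Furthermore,
\begin{equation}\label{Wbound}
W_\mu(x)\le C\,R_\nu^{N+sp}\,|x-y|^{-N-sp}\qquad\text{if }R_\mu\le R_\nu,\ x\in\RR^N,\ y\in Y_\nu .
\end{equation}
Indeed, $|x-y|\le|x|+3R_\nu$, and $|x\pm x_\mu|\ge|x|/2$ when $|x|\ge4R_\nu$.

\begin{lemma}\label{lem:split}
Let $0<\alpha\le\min\{1,\frac{sp}{2(p-1)}\}$, and let $u=\sum_\nu c_\nu b_\nu$ with $c_\nu\ge0$. Suppose there are numbers $M_\nu\ge R_\nu^\alpha$ such that
\[
c_\nu\le4M_\nu\qquad\text{and}\qquad|u(y)|\le4\max\{M_\nu,|y|^\alpha\}\quad\text{for all }y\text{ and }\nu .
\]
Then $\fpl u=\sum_\nu f_\nu$ on $\RR^N\setminus\{0\}$, where each $f_\nu$ is odd, vanishes on $D_\mu$ for $\mu\ne\nu$, and satisfies
\[
|f_\nu|\le CM_\nu^{p-1}\,r_\nu^{-sp}\,W_\nu .
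\]
\end{lemma}

\begin{proof}
On $D_\nu$, set $f_\nu=\fpl u$. Let $x\in D_\nu$. In $B_{r_\nu/8}(x)$, the function $u$ is $\pm c_\nu$ times a rescaled copy of $b$. Outside that ball, $|u(y)|\le CM_\nu(|y-x|/r_\nu)^\alpha$. Lemma \ref{lem:bump} and the inequality $\alpha(p-1)\le sp/2$ give $|f_\nu(x)|\le CM_\nu^{p-1}r_\nu^{-sp}$.

On $Z=\RR^N\setminus\bigcup_\mu D_\mu$, set $f_\nu=c_\nu^{p-1}\fpl b_\nu$. Since $u=0$ on $Z$ and the supports are disjoint, these functions add up to $\fpl u$ on $Z$. Lemma \ref{lem:bump}, applied to each of the two parts of $b_\nu$, gives the required bound.
\end{proof}

Every point other than the origin has a neighbourhood that meets at most one $D_\nu$. The origin has one too, unless the bumps accumulate there. Near such points, Lemma \ref{lem:bump} shows that the truncated integrals defining $\fpl u$ are uniformly bounded. By dominated convergence, the pointwise and weak forms of $\fpl u$ agree away from accumulation points of the bumps.

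\subsection{From a balance of mass to a kernel}

\begin{lemma}\label{lem:kernel}
Let $u$ and $g$ be odd measurable functions with $g\in L^1(\RR^N)$. Let $Y\subset\{g<0\}$ have positive measure, and put
\[
m=\int_Y|g|,\qquad X=\{g>0\}\setminus(-Y).
\]
Suppose that $\int_Xg\le m$. Suppose also that, whenever $g(x)>0$ and $y\in Y$,
\begin{equation}\label{rate}
u(y)>u(x)\qquad\text{and}\qquad\frac{g(x)\,|g(y)|}m\le\frac14\,\frac{(u(y)-u(x))^{p-1}}{|x-y|^{N+sp}} .
\end{equation}
Then there is a symmetric kernel $\tilde K$ with $0\le\tilde K\le\frac14|x-y|^{-N-sp}$, vanishing unless $x$ or $y$ lies in $Y\cup(-Y)$, such that
\[
g(x)+\int_{\RR^N}\tilde K(x,y)\,J_p(u(x)-u(y))\,dy=0,\qquad\int_{\RR^N}\tilde K(x,y)\,|u(x)-u(y)|^{p-1}dy=|g(x)| .
\]
\end{lemma}

\begin{proof}
Let $\theta=m^{-1}\int_Xg\in[0,1]$. We have the disjoint unions $\{g>0\}=X\cup(-Y)$ and $\{g<0\}=(-X)\cup Y$. On $\{g>0\}\times\{g<0\}$, define
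\[
\Phi(x,y)=\frac{g(x)|g(y)|}m\times
\begin{cases}
1&\text{on }X\times Y\text{ and on }(-Y)\times(-X),\\
1-\theta&\text{on }(-Y)\times Y,\\
0&\text{on }X\times(-X).
\end{cases}
\]
By oddness of $g$, we have $\int\Phi(x,y)\,dy=g(x)$ and $\int\Phi(x,y)\,dx=|g(y)|$. By oddness of $u$ and $g$, \eqref{rate} also holds on $(-Y)\times(-X)$. Put
\[
\tilde K(x,y)=\tilde K(y,x)=\Phi(x,y)\,(u(y)-u(x))^{1-p}\qquad\text{where }\Phi(x,y)>0,
\]
and let $\tilde K=0$ for all other pairs. This kernel has the stated properties.
\end{proof}

We shall apply the lemma to several functions $\tilde g_\nu$ with $\sum_\nu\tilde g_\nu=g$, taking $Y=Y_\nu$. The sets $Y_\nu\cup(-Y_\nu)$ are disjoint, so at most two of the resulting kernels $\tilde K_\nu$ are nonzero at any pair $(x,y)$. If $\kappa\le\frac12$, the kernel
\begin{equation}\label{totalK}
K=\kappa\,|x-y|^{-N-sp}+\sum_\nu\tilde K_\nu
\end{equation}
therefore satisfies \eqref{kernel}, and \eqref{maineq} holds pointwise. In both applications, $\sum_\nu|\tilde g_\nu|$ is locally bounded away from accumulation points of the bumps. So the added integrals converge absolutely, and the equation holds weakly there as well.

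\subsection{The stationary example for \texorpdfstring{$sp<N$}{sp<N}}
Take $R_l=r_l=4^{-l}$ for $l\in\ZZ$. For a small $\alpha>0$, put $a=4^{-\alpha}$ and
\[
u=\sum_{l\in\ZZ}a^l\,b_l .
\]
Then $|u(y)|\le|y|^\alpha$, and Lemma \ref{lem:split} applies with $M_l=a^l$. With a constant $C_2$ to be chosen, let
\[
\lambda_l=C_2\,\kappa\,a^{l(p-1)}r_l^{-sp},\qquad U_l=\one_{Y_l}-\one_{-Y_l},\qquad\tilde g_l=\kappa f_{l+1}+\lambda_{l+1}U_{l+1}-\lambda_lU_l .
\]
The last two terms telescope, so $\sum_l\tilde g_l=\kappa\fpl u$.

We check the hypotheses of Lemma \ref{lem:kernel} for $\tilde g_l$ and $Y_l$. On $Y_l$ we have $\tilde g_l=-\lambda_l$, so $m=\lambda_l|Y_l|$. Moreover,
\[
\int_X\tilde g_l\le\kappa\int_{\RR^N}|f_{l+1}|+\lambda_{l+1}|Y_{l+1}|\le\Big(\frac C{C_2}+4^{sp-N}\Big)m .
\]
Since $sp<N$, we can fix $C_2$ so that the right side is at most $m$.

Let $\tilde g_l(x)>0$ and $y\in Y_l$. Then $x\in Z\cup D_{l+1}\cup(-Y_l)$, and so
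\[
u(y)-u(x)\ge(1-a)a^l\ge\tfrac12\alpha a^l .
\]
By \eqref{Wbound},
\[
\frac{\tilde g_l(x)|\tilde g_l(y)|}m=\frac{\tilde g_l(x)}{|Y_l|}\le C\kappa\,a^{l(p-1)}\,|x-y|^{-N-sp}.
\]
Thus \eqref{rate} holds if $\alpha=C_3\kappa^{1/(p-1)}$ with $C_3$ large. This value of $\alpha$ is admissible in Lemma \ref{lem:split} when $\Lambda$ is large.

With the kernel \eqref{totalK}, $u$ is a weak solution in $\RR^N\setminus\{0\}$. It belongs to $W^{s,p}_\loc(\RR^N)$, because $\sum_{l\ge0}r_l^{(N-sp)/p}<\infty$. Let $\chi$ be a smooth cutoff function equal to $1$ near the origin. Since $sp<N$, we have $\chi(\cdot/\epsilon)\varphi\to0$ in $W^{s,p}$ as $\epsilon\to0$, for every bounded $\varphi\in W^{s,p}$. Hence $u$ is a weak solution in all of $\RR^N$.

Finally, $u(x_l)-u(-x_l)=2\cdot4^{-\alpha l}$ and $|x_l|=2\cdot4^{-l}$. So $u$ is not $C^{0,\beta}$ near the origin for any $\beta>\alpha$. This proves Theorem \ref{thm:sharp} when $sp<N$.

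\subsection{The time-dependent example}
The construction that follows works for all $N$, $s$ and $p$. Smaller and smaller bumps are created as $t\uparrow0$, and the mass needed to raise them is drawn from older bumps.

A supplying bump must stay above the bump that it raises, and supplying lowers it. If a single bump did all the work, it would lose a fixed fraction of its height. We therefore use bumps of several types. A bump of type $i$ is raised to within $\ve_i$ of the reference height, and later lifts other bumps to within $\ve_{i+1}$ of it. The bumps of type $0$ then lose only a fraction of order $\ve_0$.

\step{1}{The parameters.}
Fix an integer $d\ge1$ such that $A=4^d$ and $\Gamma=A^{sp}$ satisfy
\begin{equation}\label{choiceGamma}
\Gamma\ge4,\qquad\Gamma^{p-1}\ge2^{N+1}4^{sp}.
\end{equation}
The construction also depends on integers $k\ge1$ and $n\ge2$ and on a number $\Theta>0$. These are chosen below. Until Step 6, the constants $C$ do not depend on $d,k,n,\Theta$. Put
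\[
\delta=\Gamma^{-n},\qquad\ve_j=\delta\,\Gamma^j\quad(0\le j\le n),\qquad a=1-4\delta=A^{-\alpha},\qquad\tau=\frac{a^{2-p}}\Gamma,\qquad\vartheta=\tfrac12(2\Gamma)^{-k},
\]
where the third relation defines $\alpha$. Since $n\delta\to0$ as $n\to\infty$, we may assume that $n$ is so large, depending on $k$, that
\begin{equation}\label{nlarge}
a^{-n-k}\le2,\qquad a^{-|p-2|}<\min\{2,A^{\min\{N,sp\}}\},\qquad\alpha\le\min\Big\{1,\frac{sp}{2(p-1)}\Big\}.
\end{equation}
Then $1/(2\Gamma)\le\tau\le\frac12$. For $m\in\ZZ$, let
\[
t_m=-\frac{\Theta\tau^m}{1-\tau},\qquad I_m=[t_m,t_{m+1}).
\]
These intervals partition $(-\infty,0)$, and $|I_m|=\Theta\tau^m$.

\step{2}{The solution.}
The bumps are indexed by $\nu=(i,l)$, with \emph{type} $i\in\{0,\dots,n-2\}$ and $l\in\ZZ$. Their radii are
\[
R_\nu=4^iA^{-l-i},\qquad r_\nu=2^iA^{-l-i}=2^{-i}R_\nu .
\]
We set $u(x,t)=\sum_\nu c_\nu(t)b_\nu(x)$, where the continuous functions $c_\nu:(-\infty,0]\to[0,\infty)$ are defined as follows.
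\begin{itemize}
\item For $t\le t_{l-k}$, the function $c_\nu$ is affine on each $I_m$, with
\[
c_\nu(t_m)=a^m\big(1-\ve_{\min\{n,\ i+l-k-m\}}\big)\qquad\text{for }m\le l-k .
\]
Since $\ve_n=1$, it vanishes for $t\le t_{i+l-k-n}$.
\item For $t>t_{l-k}$, it decreases at the rate
\[
c_\nu'(t)=-\frac{\ve_i\,a^l}{|I_l|}\big(\vartheta+\one_{I_l}(t)\big).
\]
\end{itemize}
We have $|t_{l-k}|/|I_l|=\tau^{-k}/(1-\tau)\le1/\vartheta$, so the total decrease after time $t_{l-k}$ is at most $2\ve_ia^l$. Since $\ve_i\le\Gamma^{-2}\le\frac1{16}$, it follows that
\begin{equation}\label{height}
\tfrac12a^l\le(1-3\ve_i)\,a^l\le c_\nu(t)\le a^{l-k}\le2a^l\qquad\text{for }t_{l-k}\le t\le0 .
\end{equation}

By construction, $u(x/A,\tau t)=a\,u(x,t)$. Because $\tau=a^{2-p}A^{-sp}$, this is a scaling of the form \eqref{scaling}. It therefore suffices to construct the kernel for $t\in I_0$. We then extend it by $K(x/A,y/A,\tau t)=A^{N+sp}K(x,y,t)$.

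\step{3}{Suppliers and customers.}
Fix $t$ in the interior of $I_0$. We discard the bumps whose amplitude vanishes on $I_0$. The others are of two kinds.
\begin{itemize}
\item A bump $\nu=(i,l)$ with $l\le k$ is \emph{discharging}.
\item A bump $\mu=(i',l')$ with $l'>k$ is \emph{charging}. Its \emph{level} $j=i'+l'-k-1$ satisfies $i'\le j\le n-1$, and $c_\mu$ moves from $1-\ve_{j+1}$ to $a(1-\ve_j)$ during $I_0$.
\end{itemize}
We call a charging bump of level $j$ a \emph{customer} of the discharging bump $(\max\{j-1,0\},0)$. Discharging bumps with $l\ne0$ have no customers.

Let $\mu=(i',l')$ be a customer of $\nu=(i,0)$. Its level is $j=i+1$, or else $j=i=0$. Its radii are $r_\mu=2^{i'}A^{-j-k-1}$ and $R_\mu=4^{i'}A^{-j-k-1}$. It follows that $\nu$ has at most $i+3$ customers, and that
\begin{equation}\label{custgeom}
R_\mu\le R_\nu,\qquad r_\mu^{-sp}\le\Gamma^{i+k+2},\qquad\sum_{\mu\text{ customer of }\nu}r_\mu^N\le CA^{-kN}r_\nu^N .
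\end{equation}
If $j=i+1$, then $c_\mu\le1-\ve_{i+1}$. If $j=i=0$, then $c_\mu\le\max\{1-\Gamma\delta,\,a\}$. In both cases $c_\mu\le1-4\ve_i$. The change of $c_\mu$ during $I_0$ is at most $2\ve_{j+1}$ in absolute value. Together with \eqref{height}, this gives
\begin{equation}\label{custheight}
c_\nu-c_\mu\ge\ve_i,\qquad|c_\mu'|\le2\Gamma^2\ve_i/\Theta .
\end{equation}

\step{4}{The defect.}
Charging bumps have height at most $1$. For a discharging bump, \eqref{height}, \eqref{nlarge} and the bound $R_\nu\ge A^{-l-n}$ give $c_\nu\le2a^{-n}R_\nu^\alpha\le4R_\nu^\alpha$. Thus
\begin{equation}\label{growth}
|u(y,t)|\le4\max\{1,|y|^\alpha\}.
\end{equation}
Since also $R_\nu\le A^{-l}$, Lemma \ref{lem:split} applies with $M_\nu=\max\{1,a^l\}$. It gives
\[
g:=\partial_tu+\kappa\fpl u=\sum_\nu g_\nu,\qquad g_\nu=c_\nu'b_\nu+\kappa f_\nu .
\]

Let $\nu=(i,l)$ be discharging. Its rate of decrease $\lambda_\nu=-c_\nu'$ is
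\begin{equation}\label{lambda}
\lambda_\nu=\Theta^{-1}\,\delta\,\Gamma^{i+l}\,a^{l(p-1)}\big(\vartheta+\one_{\{l=0\}}\big).
\end{equation}
Since $r_\nu^{-sp}\le\Gamma^{i+l}$ and $M_\nu\le2a^l$, we have $\kappa|f_\nu|\le C\kappa\Theta(\delta\vartheta)^{-1}\lambda_\nu W_\nu$. We impose the condition
\begin{equation}\label{smallkappa}
\kappa\,\Theta\le c_2\,\vartheta\,\delta ,
\end{equation}
where $c_2=c_2(N,s,p)\le1$ is so small that
\begin{equation}\label{ownerror}
\kappa|f_\nu|\le\tfrac18\lambda_\nu W_\nu\le\tfrac14\lambda_\nu,\qquad\kappa\int_{\RR^N}|f_\nu|\le\tfrac18\lambda_\nu|Y_\nu| .
\end{equation}

Now let $\mu$ be a customer of $\nu=(i,0)$. Then $M_\mu=1$ and $\lambda_\nu\ge\ve_i/\Theta$. By \eqref{custgeom}, \eqref{custheight}, \eqref{smallkappa} and $\vartheta\le\Gamma^{-k}$,
\begin{equation}\label{custerror}
|g_\mu|\le C\Big(\frac{\Gamma^2\ve_i}\Theta+\kappa\,\Gamma^{i+k+2}\Big)W_\mu\le C\,\Gamma^2\lambda_\nu W_\mu .
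\end{equation}
Summing over the customers and using \eqref{custgeom},
\begin{equation}\label{custmass}
\sum_\mu\int_{\RR^N}|g_\mu|\le C\,\Gamma^2A^{-kN}\lambda_\nu r_\nu^N\le\tfrac18\lambda_\nu|Y_\nu| .
\end{equation}
We fix $k=k(N,s,p)$ so that the last inequality holds.

\step{5}{The kernel.}
For each discharging $\nu=(i,l)$, put
\[
\tilde g_\nu=g_\nu+\sum_{\mu\text{ customer of }\nu}g_\mu .
\]
These functions are odd, and their sum is $g$. We check the hypotheses of Lemma \ref{lem:kernel} for $\tilde g_\nu$ and $Y_\nu$.

On $D_\nu$ we have $\tilde g_\nu=-\lambda_\nu b_\nu+\kappa f_\nu$. By \eqref{ownerror}, $\tilde g_\nu<0$ on $\{b_\nu\ge\frac12\}$, and $\frac34\lambda_\nu\le-\tilde g_\nu\le\frac54\lambda_\nu$ on $Y_\nu$. In particular, $\int_{Y_\nu}|\tilde g_\nu|\ge\frac34\lambda_\nu|Y_\nu|$. By the choice of $\varrho$, the set $\{b_\nu<0\}\setminus(-Y_\nu)$ has measure at most $\frac14|Y_\nu|$. Together with \eqref{ownerror} and \eqref{custmass}, this gives
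\[
\int_X\tilde g_\nu\le\big(\tfrac14+\tfrac18+\tfrac18\big)\lambda_\nu|Y_\nu|\le\int_{Y_\nu}|\tilde g_\nu| .
\]

Let $\tilde g_\nu(x)>0$ and $y\in Y_\nu$, so that $u(y)=c_\nu$. There are three possibilities for $x$.
\begin{itemize}
\item $x\in Z$, and then $u(x)=0$.
\item $x\in D_\nu$, and then $u(x)<c_\nu/2$.
\item $x\in D_\mu$ for a customer $\mu$, and then $u(x)\le c_\mu$.
\end{itemize}
In each case, \eqref{height} and \eqref{custheight} give
\begin{equation}\label{gap}
u(y)-u(x)\ge\ve_i\,a^l=\delta\,\Gamma^ia^l .
\end{equation}
On the other hand, \eqref{ownerror}, \eqref{custerror} and \eqref{Wbound} give
\[
\frac{\tilde g_\nu(x)\,|\tilde g_\nu(y)|}{\int_{Y_\nu}|\tilde g_\nu|}\le\frac{2\,\tilde g_\nu(x)}{|Y_\nu|}\le C(i+3)\,\Gamma^2\lambda_\nu\,\frac{R_\nu^{N+sp}}{r_\nu^N}\,|x-y|^{-N-sp}.
\]
Here $R_\nu^{N+sp}r_\nu^{-N}=(2^N4^{sp})^i\,\Gamma^{-i-l}$. By \eqref{lambda}, \eqref{gap} and \eqref{choiceGamma},
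\[
\frac{\tilde g_\nu(x)\,|\tilde g_\nu(y)|}{\int_{Y_\nu}|\tilde g_\nu|}\cdot\frac{|x-y|^{N+sp}}{(u(y)-u(x))^{p-1}}\le C\,\frac{\Gamma^2\delta^{2-p}}\Theta\,(i+3)\Big(\frac{2^N4^{sp}}{\Gamma^{p-1}}\Big)^i\le C\,\frac{\Gamma^2\delta^{2-p}}\Theta .
\]
So \eqref{rate} holds if we take
\[
\Theta=C_4\,\Gamma^2\,\delta^{2-p}
\]
with $C_4=C_4(N,s,p)$ large. Formula \eqref{totalK} now defines the kernel. It is measurable in $(x,y,t)$, since the construction is explicit.

\step{6}{Conclusion.}
With this choice of $\Theta$, condition \eqref{smallkappa} reads $\kappa\le c_3\delta^{p-1}$, where $c_3=c_2\vartheta/(C_4\Gamma^2)$ depends only on $N,s,p$. Given $\Lambda$, let $n$ be the largest integer for which it holds. Then $n\to\infty$ as $\Lambda\to\infty$, so \eqref{nlarge} and $\kappa\le\frac12$ hold for $\Lambda\ge\Lambda_0$. By maximality of $n$,
\[
\alpha\le C\delta\le C\,\Gamma\,(\kappa/c_3)^{\frac1{p-1}}\le C\Lambda^{-\frac1{p-1}} .
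\]

At times $t<0$ the bumps do not accumulate at the origin, and $u$ is locally Lipschitz. So $u$ is a weak solution for $t<0$. By \eqref{growth} and scaling, $|u(y,t)|\le4\max\{a^m,|y|^\alpha\}$ for $t\in I_m$. Hence $u$ is locally bounded up to $t=0$ and has an $L^\infty$ tail. It is continuous in $L^2_\loc$ up to $t=0$, by dominated convergence.

It remains to check that the energy is finite up to $t=0$. Fix $R>0$. Below, $C'$ may depend on $R$ and $\Lambda$. For $m\ge1$ and $t\in I_m$, at most $C'm$ nonzero bumps meet $B_R$. Their heights are at most $C'$, and their radii lie between $A^{-m}/C'$ and $C'$. Since $[b_\nu]_{W^{s,p}}^p\le Cr_\nu^{N-sp}$,
\[
\int_{I_m}[u(\cdot,t)]^p_{W^{s,p}(B_R)}\,dt\le C'\tau^m\,m^p\max\{1,A^{m(sp-N)}\}=C'm^p\big(a^{2-p}A^{-\min\{N,sp\}}\big)^m .
\]
This is summable by \eqref{nlarge}. Letting $t_2\uparrow0$ in the weak formulation, we see that $u$ is a weak solution in $\RR^N\times(-\infty,0]$.

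Finally, let $\nu=(0,l)$. Then $|x_\nu|=2A^{-l}$, and by \eqref{height},
\[
u(x,0)-u(-x,0)\ge a^l=A^{-\alpha l}\qquad\text{for all }x\in Y_\nu .
\]
Letting $l\to\infty$ shows that $u(\cdot,0)\notin C^{0,\beta}(B_r)$ for all $\beta>\alpha$ and $r>0$. This completes the proof of Theorem \ref{thm:sharp}. \qed

\begin{remark}
The order of the time exponent in Theorem \ref{thm:holder} is also sharp. For $\nu=(0,l)$, the value of $u$ on $Y_\nu$ changes by at least $a^l/2$ between the times $t_{l-k-n}$ and $0$. Since $|t_{l-k-n}|$ is a fixed multiple of $\tau^l$, the H\"older exponent in time is at most $\log a/\log\tau\le C\Lambda^{-1/(p-1)}$.
\end{remark}

\begin{remark}
The singular time need not be the final time. For $t>0$, continue $u$ by the bounded solution of the Cauchy--Dirichlet problem for $\partial_t+\fpl$ in $B_1$, with initial datum $u(\cdot,0)$ and zero exterior values \cite{MRT}. Both pieces are continuous in $L^2(B_1)$ at $t=0$. Together they form a weak solution in $B_1\times(-1,1]$ with the same singularity at an interior point.
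\end{remark}

\end{document}
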